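# First integrals of arbitrary degree of the anharmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the time-dependent oscillator
$$u''+g_1(x)u'+g_2(x)u+g_3(x)u^n+g_4(x)=0,\qquad n\ \text{real},$$
Conte gave conditions on the coefficients which produce a first integral quadratic in $u'$. We ask whether a first integral polynomial in $u'$, of any degree and with any dependence on $x$ and $u$, can exist when these conditions fail. For $g_4=0$ we answer this for every real exponent: it can if and only if $n$ is one of the five numbers $2,\,-1/2,\,-7/5,\,-5/3,\,-7$. With a forcing term, we prove that Conte's two conditions are necessary for every $n>1$ except $2$, for every irrational $n$, and for every $n<0$ outside an explicit set of rationals.

## 1. Introduction

A damped and forced oscillator with one anharmonic term obeys
$$u''+g_1u'+g_2u+g_3u^n+g_4=0,\qquad n\in\mathbb R,\quad n(n-1)g_3\neq0. \tag{1.1}$$
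This includes the equations of Lane and Emden, of Thomas and Fermi ($n=3/2$), of Duffing ($n=3$) and of Ermakov ($n=-3$), and the rectilinear Kepler problem with variable mass ($n=-2$).

We assume the $g_i(x)$ analytic near some point. A *polynomial integral* of degree $N$ is a nonconstant function $\sum_{k=0}^NA_k(x,u)u'^k$, with $A_N\neq0$, which is constant along solutions. The $A_k$ are arbitrary functions, analytic near some point with $u\neq0$.

Conte [1] found when (1.1) has a quadratic integral built from the same kind of terms as its Hamiltonian. His conditions are most easily read on reduced forms. The change $u\to\alpha(x)u$, $\mathrm dt=\alpha^{-2}e^{-\int g_1}\mathrm dx$ removes the damping and preserves polynomial integrals. Two choices of $\alpha$ give
$$\ddot u=u^n+a(t)u+b(t)\qquad(n\neq-3), \tag{1.2}$$
$$\ddot u=f(t)u^n\qquad(g_4=0). \tag{1.3}$$
Conte's two conditions are $\dot a=\dot b=0$. If $g_4=0$, then $b=0$ and only the condition called $C_{123}$ in [1] remains. On (1.3) it reads
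$$f=c\,h(t)^{-(n+3)/2},\qquad c\ \text{constant},\quad h\ \text{a polynomial of degree at most }2. \tag{1.4}$$
Under these conditions a reduced form is autonomous, and its energy is the integral.

The closest earlier results are the following.

- Integrals of degree two and reductions to autonomous form are treated in [1–5]. For $n=2$ there are quadratic integrals outside Conte's ansatz [4, 5].
- The determining equations in any degree are in [6]. Polynomial integrals of (1.3) are the subject of [7], which we have not been able to consult. The handbook [8] lists solvable cases, among them $f=t$ for $n=-1/2,-7/5,-5/3,-7$.
- For constant $f$ and $n=-(2k+3)/(2k+1)$ there are additional integrals of degree $2k+2$ [9]. High degrees therefore do occur.
- Particular equations with integer exponents have been proved irreducible by differential Galois theory [10].

We know of no result which covers all degrees, arbitrary coefficients and all real exponents. We prove the following.

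**Theorem 1.** *Let $g_4=0$ and*
$$n\notin\{2,\ -1/2,\ -7/5,\ -5/3,\ -7\}.$$
*Then (1.1) has a polynomial integral if and only if Conte's condition (1.4) holds. For each of the five excluded exponents, some equation violates (1.4) and has a polynomial integral.*

With $k$ running over the positive integers and $l$ over the odd positive integers, put
$$\mathcal R_0=\{3/k,\ \pm2/k,\ -6/l\},\qquad \mathcal R=\mathcal R_0\cup\{-4/l\}.$$

**Theorem 2.** *Let $g_4$ be arbitrary. Assume that $n\neq-1$, that $n+1\notin\mathcal R$, and that $n$ is not a rational number between $0$ and $1$. Then (1.1) has a polynomial integral if and only if $\dot a=\dot b=0$. In that case every polynomial integral is a polynomial in the energy.*

Section 2 describes the form of a polynomial integral. Section 3 studies the region where the anharmonic term dominates, proves Theorem 2, and reduces Theorem 1 to $n=-1$ and the resonant exponents $n+1\in\mathcal R_0$. For most of these exponents that local argument yields too little, and a global one is needed. Section 4 shows that $f$ obeys a Fuchsian linear equation. Section 5 finds the power laws which $f$ may follow near a point, and Section 6 deduces (1.4). Section 7 treats the five exceptions.

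Section 3 is an algebraic version of the adiabatic invariance of the action [11]. Section 5 uses Yoshida's idea of comparing the weight of an integral with the exponents of a self-similar solution [12], together with Darboux polynomials in the manner of [13].

We write $m=n+1$ and $p=\dot u$. Thus $m\neq1,2$.

## 2. Form of a polynomial integral

Let $F$ be the right-hand side of (1.2) or (1.3), and let $X=\partial_t+p\partial_u+F\partial_p$. For $I=\sum_{k=0}^N A_kp^k$, the equation $XI=0$ reads
$$\partial_uA_{k-1}=-\partial_tA_k-(k+1)FA_{k+1},\qquad k=N+1,\dots,0, \tag{2.1}$$
where $A_k=0$ for $k<0$ and $k>N$. Hence $N\ge1$, the leading coefficient $A_N=\phi(t)$ does not depend on $u$, and each $A_{k-1}$ follows by a quadrature in $u$. For each $t$, the integral therefore lies in the finite-dimensional space $E_N$ spanned by
$$u^{i+jm}(\log u)^qp^k,\qquad 0\le i,j,q,k\le N .$$
For (1.3), induction in (2.1) also shows that every power $u^e$ occurring in $A_k$ satisfies
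$$e\le N-k\quad\text{if }m<2,\qquad e\ge m(N-k)/2\quad\text{if }m\le0. \tag{2.2}$$

**Lemma 1.** *Consider (1.3) and its polynomial integrals of degree at most $N$.*

1. *An integral continues analytically along every path along which $f$ does.*
2. *If $f_j\to f$ uniformly on a disc and every $f_j$ admits an integral, so does $f$.*
3. *In a finite-dimensional space of analytic functions $f$, those admitting an integral form an algebraic cone.*

*Proof.* In a basis of monomials, $XI=0$ splits into a linear system $\dot I=(M_0+fM_1)I$ in $E_N$ and a constraint $(M_2+fM_3)I=0$, with constant matrices $M_i$. This gives 1.

Fix $t_1$. After subtracting a constant, we may take $I(t_1)$ in a fixed complement of the constants in $E_N$. Then $I$ is nonconstant exactly when $I(t_1)\ne0$. For 2, normalize $\|I_j(t_1)\|=1$ and take a convergent subsequence.

For 3, the Taylor coefficients of the constraint at $t_1$ are linear in $I(t_1)$ and polynomial in $f$. A nonzero solution exists when the maximal minors of this linear system vanish. The resulting set is a cone, because rescaling $u$ multiplies $f$ by an arbitrary nonzero constant. ∎

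Rescaling $t-t_0$ and $u$, and applying 1 and 2, gives the following rule.

**(L)** *If $f$ admits a polynomial integral and some branch of $f$ is asymptotic to $c(t-t_0)^\sigma$, $c\ne0$, in a sector at $t_0$, then $\ddot u=t^\sigma u^n$ has a polynomial integral.*

We shall also use the *inversion* $(t,u)\to(1/t,u/t)$. It preserves the degree of an integral and changes $f(t)$ into $t^{-m-2}f(1/t)$.

## 3. Averaging along the anharmonic motion

Let $m\neq0$. Give $u$ the weight $1$ and $p$ the weight $m/2$, with $t$ and $\log u$ weightless. The *dominant part* of a sum is its part of highest weight if $m>2$, and of lowest weight if $m<2$.

Consider (1.2), and assume that $m>2$, or $m<1$, or $b=0$. The dominant part of $X$ is then
$$Y=p\partial_u+u^n\partial_p .$$
Put $H=p^2/2-u^m/m$. The homogeneous solutions of $YG=0$ which are polynomial in $p$ are the functions $\psi(t)H^e$, $e=0,1,2,\dots$

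On the curve $H=-1/m$, take the two arcs
$$u=e^{i\vartheta/m},\qquad p=\sqrt{-2/m}\,(1-e^{i\vartheta})^{1/2},\qquad 2\pi j\le\vartheta\le2\pi(j+1),\quad j=0,1 .$$
For $G$ polynomial in $p$, let $\langle G\rangle_j$ be the integral of $G^{\rm even}\,\mathrm du/p$ along the $j$-th arc, where $G^{\rm even}$ is the part even in $p$. The operator $Y$ exchanges parities, and $p=0$ at the ends of the arcs. Hence $\langle YG\rangle_j=0$. Euler's beta integral gives
$$\langle u^\kappa\rangle_j=\frac{C\,e^{i\pi\nu(2j+1)}}{\Gamma(1-\nu)\,\Gamma(\nu+\frac12)},\qquad \nu=\frac{\kappa+1}m, \tag{3.1}$$
where $C\ne0$ depends only on $m$. This vanishes exactly when $\nu\in\{1,2,3,\dots\}$ or $\nu\in\{-\frac12,-\frac32,\dots\}$.

**Lemma 2.** *Assume that $\langle1\rangle_0\neq0$ and that a polynomial integral $I$ exists. Let $K$ be a finite sum of monomials as in Section 2, with dominant part $H$. If $XK\neq0$, the dominant part $B$ of $XK$ satisfies*
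$$\langle B\rangle_0/\langle1\rangle_0=\langle B\rangle_1/\langle1\rangle_1 . \tag{3.2}$$
*If $XK=0$, then $I$ is a polynomial or formal series in $K$ with constant coefficients.*

*Proof.* As long as the dominant part of $I$ has the form $\psi(t)H^e$, subtract $\psi(t)K^e$. This gives $I=\Psi(t,K)+J$, where either $J=0$ or the dominant part $J_0$ of $J$ has $YJ_0\ne0$. Here $\Psi$ is a polynomial in $K$, except that for $0<m<2$ it may be a formal series. We have
$$\Psi_t+\Psi_K\,XK=-XJ .$$
Suppose that $\Psi_t$ and $\Psi_K\,XK$ are not both zero. Their terms of most dominant weight add up to $\chi_1(t)H^eB+\chi_2(t)H^{e'}$, with $\chi_1,\chi_2$ not both zero, and with $\chi_1=0$ if $XK=0$. This sum is either $0$ or $-YJ_0$, so both of its averages vanish. Since $\langle1\rangle_j\neq0$, we get $\chi_1\neq0$, and (3.2) follows.

If both are zero, then $XJ=0$, so $J=0$ and $I=\Psi(K)$. Since $I$ is not constant, $XK=0$. ∎

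*Proof of Theorem 2.* Take
$$K=H-\tfrac12au^2-bu,\qquad XK=-\tfrac12\dot au^2-\dot bu .$$
If $XK\ne0$, then $B$ is a nonzero multiple of $u^\kappa$ with $\kappa=1$ or $2$. By (3.1), the relation (3.2) requires $\langle u^\kappa\rangle_0=0$ or $\kappa/m\in\mathbb Z$. These cases, and the case $\langle1\rangle_0=0$, all have $m\in\mathcal R$. Hence $XK=0$ and $I=\Psi(K)$. For $0<m<1$, setting $u=0$ shows that the series $\Psi$ is a polynomial.

There remain the irrational $m$ between $1$ and $2$. Then $u^{i+jm}$ determines $i$ and $j$, and no logarithm occurs. Give $u^{i+jm}p^k$ the weight $i+3j+3k/2$ and call the highest weight dominant. Again $Y$ dominates in $X$ and $H$ dominates in $K$, and the same proof applies. ∎

When $b=0$, only $\kappa=2$ occurs and no restriction on the size of $m$ is needed. Therefore:
$$\text{for } g_4=0,\ m\neq0,\ m\notin\mathcal R_0,\ \text{ a polynomial integral implies (1.4)}. \tag{3.3}$$

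We need two complements for resonant exponents.

**The exponent $m=3/2$, with $b=0$.** The functions
$$G_1=p\left(\tfrac16u^{3/2}-\tfrac12H\right),\qquad G_2=\tfrac12Hu-\tfrac1{15}u^{5/2}$$
satisfy $YG_1=u^2/2$ and $YG_2=-G_1$. For $K=H-\frac12au^2+\dot aG_1+\ddot aG_2$, the terms of $XK$ of weight less than $5/2$ cancel. Those of weight $5/2$ are
$$B=a\dot a\,u\,\partial_pG_1+\dddot a\,G_2,\qquad \partial_pG_1=-\tfrac32H-\tfrac12u^{3/2}.$$
From $Y(pu^2)=4Hu+\frac{11}3u^{5/2}$ we obtain
$$\langle B\rangle_j=\tfrac{21}{110}\,(3\dddot a-5a\dot a)\,\langle Hu\rangle_j .$$
Here $\langle1\rangle_0\neq0$, $\langle u\rangle_0\neq0$ and $1/m\notin\mathbb Z$. By Lemma 2, a polynomial integral requires
$$3\dddot a=5a\dot a. \tag{3.4}$$

**Lemma 3.** *Let $m\le0$ and $m\notin\{-2/3,-2/5,-2/7,\dots\}$. The leading coefficient $\phi$ of an integral of degree $N$ of (1.3) satisfies*
$$(m+2)\,\dot\phi/\phi+N\dot f/f=0. \tag{3.5}$$

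*Proof.* Now $X=Y+\partial_t$ with $Y=p\partial_u+fu^n\partial_p$.

For $m<0$, put $H=p^2/2-fu^m/m$. At fixed $t$, rescaling $p$ carries the averages over to this $H$. By (2.2), the dominant part of $I$ contains $\phi p^N$, so it equals $\phi\,(2H)^{N/2}$. The terms of weight $Nm/2$ in $XI=0$ show that
$$\partial_t\big(\phi H^{N/2}\big)=H^{N/2-1}\Big(\dot\phi H-\frac N2\,\phi\dot f\,\frac{u^m}m\Big)$$
is in the image of $Y$, so its averages vanish. The identity $Y(up)=2H+(m+2)fu^m/m$ expresses $\langle H\rangle_0$ through $\langle u^m\rangle_0$, which is nonzero by (3.1). This gives (3.5).

For $m=0$, put $H=p^2/2-f\log u$ and sort the terms of $I$ by powers of $u$. The part in $u^0$ is a polynomial $\Psi(t,H)$ of degree $N/2$ in $H$. The part in $u^1$ is $uG(t,p,H)$, where $G$ is a polynomial in $p$ and $H$. The terms in $u^0$ of $XI=0$ give
$$pG+f\,G_p=-\Psi_t+(\dot f/f)\left(p^2/2-H\right)\Psi_H .$$
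Hence $G=\dot f\,p\,\Psi_H/(2f)$ and $\Psi_t+(\dot f/f)(H+f/2)\Psi_H=0$. The leading coefficient in $H$ of this relation is (3.5). ∎

## 4. A linear equation for $f$

From now on we use (1.3) with $m<2$. We give both $u$ and $p$ the degree $1$, and $\log u$ the degree $0$. The operator $X_0=\partial_t+p\partial_u$ preserves this degree, and $fu^n\partial_p$ lowers it by $2-m$. The solutions of $X_0G=0$ which are polynomial in $p$ are the polynomials in
$$P=p,\qquad Q=tp-u .$$

By (2.2), the highest degree in $I$ is $N$. Let $I_j$ be the part of degree $N-j(2-m)$. Then
$$X_0I_0=0,\qquad X_0I_{j+1}=-fu^{m-1}\partial_pI_j . \tag{4.1}$$
The first equation gives $I_0=p^N\phi(t-u/p)$, and shows that $\phi$ is a polynomial of degree at most $N$. The following lemma will be applied with $\mu=m$ and with $\mu=2m$.

**Lemma 4.** *Let $\mu$ be real and not a positive integer. Let $\phi\neq0$ be a polynomial of degree at most $N$, where $N\ge1$. Suppose that*
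$$X_0G=fu^{\mu-1}\,\partial_p\big(p^N\phi(t-u/p)\big) \tag{4.2}$$
*has a solution $G$, polynomial in $p$ and homogeneous of degree $N+\mu-2$. Then*
$$Lf\equiv\sum_{i=0}^{N-1}(N-i)\binom{\mu+i-1}{i}\frac{\mathrm d^{N-1-i}}{\mathrm dt^{N-1-i}}\big(\phi^{(i)}f\big)=0. \tag{4.3}$$
*The finite singular points of $L$ are zeros of $\phi$, and they are regular. At a point where $\phi$ has order $r\geq0$, put $s=N-r$. The exponents of $L$ there are*
$$\text{(i)}\ \ 0,1,\dots,s-2;\qquad \text{(ii)}\ \ -\mu-2-j\ \ (0\le j\le r-2);\qquad \text{(iii)}\ \ -1-\mu s/N\ \ (\text{if }rs\ne0).$$

*Proof.* If $G$ had degree at least $N-1$ in $p$, its leading coefficient would not depend on $u$. Then $N+\mu-2$ would be an integer at least $N-1$, which is excluded. So $G=\sum_{k\le N-2}G_kp^k$.

The coefficients $B_k=\partial_tG_k+\partial_uG_{k-1}$ of $X_0G$ therefore satisfy the telescoping identity
$$\sum_{k=0}^{N-1}(-1)^k\partial_t^k\partial_u^{N-1-k}B_k=0 .$$
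By (4.2), $B_k=(k+1)fu^{\mu-1}(-u)^i\phi^{(i)}/i!$ with $i=N-1-k$. Substituting gives (4.3).

The coefficient of $f^{(j)}$ in $Lf$ is a constant multiple of $\phi^{(N-1-j)}$, and the leading one is $N\phi$. So the finite singular points are regular, and the exponents may be computed for $\phi=t^r$. In that case
$$L\,t^\sigma=N\,\Pi(\sigma)\,t^{\sigma-s+1},$$
where $\Pi$ is monic of degree $N-1$ and polynomial in $\mu$. By continuity it suffices to find the roots of $\Pi$ for irrational $\mu$. The $N-1$ listed numbers are then distinct, so it is enough to check that each is a root.

For (i), $L\,t^\sigma$ is a polynomial while $\sigma-s+1<0$. Hence $\Pi(\sigma)=0$.

For (ii) and (iii) we solve (4.2) with $f=t^\sigma$. At fixed $P,Q$ we have $X_0=\partial_t$ and $u=tP-Q$. Moreover $\partial_p(P^sQ^r)=P^{s-1}Q^{r-1}(sQ+rtP)$. In case (ii), with $v=u/t$, the right-hand side of (4.2) times $\mathrm dt$ equals
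$$P^{s-1}Q^{r-2-j}(P-v)^j(NP-sv)\,v^{\mu-1}\,\mathrm dv ,$$
whose termwise primitive is polynomial in $p$. In case (iii), a solution is
$$G=(N/\mu)\,t^{\sigma+1}u^\mu P^{s-1}Q^{r-1}. \tag{4.4}$$
∎

By (4.1), any $f$ admitting an integral of degree $N$ satisfies $Lf=0$ with $\mu=m$. After inversion the same statement applies at $t=\infty$, so $f$ has regular growth there as well.

## 5. Power law coefficients

Let $\mathcal S$ consist of the numbers $3/k$ and $2/k$ other than $3,2,1,1/2$, together with the numbers $-2/l$ for odd $l\ge7$. Apart from $3/2$, all elements of $\mathcal S$ lie in $[-2/7,\,3/4]$.

**Lemma 5.** *Suppose that $\ddot u=t^\sigma u^n$ has a polynomial integral.*

(a) *If $m\in\mathcal S$, then $\sigma\in\{0,\ -(m+2)/2,\ -(m+2)\}$.*

(b) *If $m=-1$ and $-1<\sigma<0$, then $\sigma=-1/2$.*

*Proof.* Let $N$ be the least degree of an integral. An integral of degree $N$ is then determined by $\phi$ up to an additive constant. The scaling field
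$$Z=t\partial_t+\beta u\partial_u+(\beta-1)p\partial_p,\qquad \beta=\frac{\sigma+2}{2-m},$$
satisfies $[Z,X]=-X$, so it acts on the integrals. On $\phi$ it acts as $t\partial_t+N(\beta-1)$. We may therefore choose $I$ with
$$\phi=t^r,\qquad I_0=P^sQ^r,\qquad ZI=wI+\text{const},\qquad w=N\beta-s .$$
By Lemma 4, $\sigma$ is an exponent of type (i), (ii) or (iii) with $\mu=m$. In particular $\sigma$ is rational.

*Step 1. The case $m=3/2$.* Suppose $\sigma\neq-(m+2)/2$. The change $u\to t^{-\sigma/(m+2)}u$ leads to (1.2) with $a=c/t^2$ in the new time, where
$$1+4c=\frac{(m+2)^2}{(m+2+2\sigma)^2}.$$
Condition (3.4) gives $c=0$ or $c=36/5$. The second value is impossible, because $149/5$ is not the square of a rational. The first gives $\sigma=0$ or $\sigma=-(m+2)$.

From now on $m\ne3/2$.

*Step 2. Exponents of type (iii).* By (4.4),
$$I_1=-(N/m)\,t^{\sigma+1}u^mP^{s-1}Q^{r-1}+R,$$
where $R$ is a form of degree $N+m-2$ in $P,Q$. If $m$ is not an integer, $R=0$. If $m=-1$, the eigenvalues of $Z$ on forms of degree $N-3$ differ from $w$, because $3\beta=\sigma+2\notin\mathbb Z$. In that case $R$ is constant.

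If $N=2$, then $r=s$. If $N>2$, the equation (4.1) for $I_2$ has the form (4.2), with $(N,r,s,\mu,\sigma)$ replaced by
$$(N-2,\ r-1,\ s-1,\ 2m,\ 2\sigma+1).$$
Since $2m$ is not a positive integer, Lemma 4 applies, and $2\sigma+1=-1-2ms/N$ is one of the new exponents. The three types give respectively
$$-1-\frac{2ms}N\in\mathbb Z_{\ge0},\qquad -1-\frac{2mr}N\in\mathbb Z_{\ge0},\qquad \frac sN=\frac{s-1}{N-2}.$$
The first two are impossible if $m>-1/2$, and force $r=s$ if $m=-1$. The third forces $r=s$.

Thus $\sigma=-(m+2)/2$. This proves (b), because in that range $\sigma$ must be of type (iii).

*Step 3. Positive integer exponents.* Inversion turns $-m-2-j$ into $j$. To finish (a), it therefore suffices to exclude integers $\sigma\geq1$. Types (ii) and (iii) are negative, so such a $\sigma$ satisfies $\sigma\le s-2$.

Now $\beta>1$ and $w>0$, so we may arrange $ZI=wI$. The formal derivative of $I$ with respect to $\log u$ is conserved and has degree less than $N$ in $p$. It is thus a constant, and it vanishes because $w\neq0$. So $I$ contains no logarithm.

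By (4.1) we may replace $I$ by $\sum_jI_j$. Then
$$I=t^{-s}u^N\,\Phi(\xi,\eta),\qquad \xi=tp/u,\quad \eta=t^{\sigma+2}u^{m-2},$$
where $\Phi$ is a polynomial and $\Phi(\xi,0)=\xi^s(\xi-1)^r$. The equation $XI=0$ becomes
$$D\Phi=(s-N\xi)\Phi,\qquad D=(\xi-\xi^2+\eta)\,\partial_\xi+(2-m)(\beta-\xi)\,\eta\,\partial_\eta .$$

We claim that $\Phi$ is irreducible. An irreducible factor $\Phi_1$ satisfies $D\Phi_1=\Lambda\Phi_1$ with $\deg\Lambda\le1$. Comparing the highest powers of $\eta$ shows that $\Lambda$ does not depend on $\eta$. Since $\Phi_1(\xi,0)$ is proportional to some $\xi^{s_1}(\xi-1)^{r_1}$, restriction to $\eta=0$ gives $\Lambda=s_1-(r_1+s_1)\xi$. Hence $t^{-s_1}u^{r_1+s_1}\Phi_1$ is itself a polynomial integral. By minimality every factor has degree $N$ in $\xi$, so there is only one factor.

The field $D$ vanishes at $(\xi,\eta)=(\beta,\beta(\beta-1))$, which represents the self-similar solution. Its eigenvalues there solve
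$$\lambda^2+(2\beta-1)\lambda+(2-m)\beta(\beta-1)=0 .$$
Since $\beta\ge3/(2-m)$ and $-2/7\le m\le3/4$, the discriminant satisfies
$$1-4(1-m)\beta(\beta-1)\le1-\frac{12(1-m^2)}{(2-m)^2}<0 .$$
The eigenvalues $\lambda,\bar\lambda$ are nonreal and have nonzero real part, so their ratio is nonreal. By Poincaré's linearization theorem [11], there are local coordinates in which $D=\lambda z_1\partial_{z_1}+\bar\lambda z_2\partial_{z_2}$.

The numbers $i\lambda+j\bar\lambda$ are pairwise distinct. We can therefore write $s-N\xi=-w+DG$ with $G$ a formal series. Then $e^{-G}\Phi$ is an eigenfunction of $D$, so it is a multiple of one monomial $z_1^iz_2^j$, with $i\lambda+j\bar\lambda=-w$.

Since $w$ is real and nonzero, $i=j\ge1$. Since $\Phi$ has no repeated factor, $i=1$. Thus $w=2\beta-1$, that is,
$$(N-2)\beta=s-1 .$$
As $\beta>1$ and $3\le s\le N$, this forces $s=N$ and $(N-2)(\sigma+m)=2-m$.

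From $\sigma\le N-2$ we get $\sigma(\sigma+m)\le2-m$, which for $m>-2/3$ leaves only $\sigma=1$. Finally
$$m=\frac{4-N}{N-1}\in\left\{\tfrac12,\ 0,\ -\tfrac14,\ -\tfrac25,\ -\tfrac12,\dots\right\},$$
and none of these numbers is in $\mathcal S$. ∎

*Remark.* The values $N=3$ and $N=6$ in the last formula give the exceptional exponents $n=-1/2$ and $n=-7/5$.

## 6. Necessity of the condition

The exceptional exponents are $m=3,\frac12,-\frac25,-\frac23,-6$. Every other value of $m$ falls in a row of Table 1.

| Values of $m=n+1$ | Argument |
|---|---|
| $m\neq0$, $m\notin\mathcal R_0$ | (3.3) |
| $-2\le m\le0$, $m\neq-\frac23,-\frac25,-\frac27,\dots$ | Section 6.1 |
| $m\in\mathcal S$ | Section 6.2 |

*Table 1. The cases of Theorem 1.*

Let $f$ admit an integral of degree $N$ with leading coefficient $\phi$.

### 6.1 The range $-2\le m\le0$

If $m=-2$, Lemma 3 gives $\dot f=0$, which is (1.4). Otherwise it gives $f=c\,\phi^{-(m+2)/N}$.

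At a zero of $\phi$ of order $r<N$, the exponent $\sigma=-(m+2)r/N$ lies strictly between $-m-2$ and $0$. By Lemma 4 it is of type (iii), which means
$$(m+1)(2r-N)=0 .$$
If $m\neq-1$, then $r=N/2$. If $m=-1$, the rule (L) and Lemma 5(b) give the same conclusion.

All zeros of $\phi$ thus have order $N/2$ or $N$. Hence $h=\phi^{2/N}$ is a polynomial of degree at most $2$, and (1.4) holds.

### 6.2 The exponents $m\in\mathcal S$

*Step 1. The function $\dot f/f$ has finitely many branches.* Choose $t_1$ with $\phi(t_1)\ne0$, and let $W$ be the space of solutions of (4.3) near $t_1$. The elements of $W$ admitting an integral of degree at most $N$ form an algebraic cone $\mathcal Z$, by Lemma 1.

A nonzero element of $\mathcal Z$ cannot vanish at $t_1$. Otherwise (L) would give a positive integer $\sigma$, contrary to Lemma 5(a). The projective variety $\mathbb P\mathcal Z$ therefore misses a hyperplane, so it is finite.

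All continuations of $f$ along loops based at $t_1$ belong to $\mathcal Z$. Hence they are finite in number up to constant factors.

*Step 2. Local behaviour.* Since $f$ has regular growth at every singular point, $\dot f/f$ is algebraic. Let $\Sigma$ be its compact Riemann surface, a finite cover of the $t$-sphere. Take a point of $\Sigma$ over $t_0$, with ramification index $e$, using inversion if $t_0=\infty$. There
$$f=(t-t_0)^\sigma\times\big(\text{a nonvanishing analytic function of }(t-t_0)^{1/e}\big).$$
By (L) and Lemma 5(a), $\sigma$ is $0$, $-(m+2)/2$ or $-(m+2)$.

If $\sigma=0$, then $e=1$. To see this, put $t_0=0$ and note that the exponents of types (ii) and (iii) are negative. By the Fuchs–Frobenius theory [14], the bounded solutions of (4.3) form a space of dimension $s-1$. On the other hand, $L$ has polynomial coefficients, it maps $t^j$ to $N\Pi(j)t^{j-s+1}$ plus higher powers, and $\Pi(j)\neq0$ for $j\ge s-1$. So every polynomial of degree at most $s-2$ is the beginning of a power series solution, which converges because the singularity is regular. These solutions exhaust the bounded ones. Hence this branch of $f$ is analytic at $t_0$.

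*Step 3. Counting poles.* Put $h=f^{-2/(m+2)}$ and $\omega=\mathrm dt/h$. The differential $\omega$ is defined on $\Sigma$ up to constant factors, and inversion preserves it up to such a factor. Its orders therefore add up to $2g-2$, where $g$ is the genus of $\Sigma$. By Step 2, its order at a point is
$$0,\qquad -1,\qquad -e-1$$
for $\sigma=0$, $-(m+2)/2$, $-(m+2)$ respectively. None of these is positive, so $g=0$ and the orders add up to $-2$. Moreover, $\Sigma$ can be ramified only at poles of $\omega$. There are two possibilities.

- There is one pole, with $\sigma=-(m+2)$ and $e=1$. The cover is unramified, hence trivial, and $h$ has one double zero.
- There are two poles, both with $\sigma=-(m+2)/2$. By the Riemann–Hurwitz formula, the cover is either trivial or totally ramified at both poles. The poles then lie over two distinct points, and $h$ has order one in $t$ at each.

In both cases $h$ has the same orders on $\Sigma$ as a polynomial $h_0$ of degree at most $2$. Then $\mathrm d\log(h/h_0)$ is a holomorphic differential on a sphere, so it vanishes. This is (1.4).

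The first assertion of Theorem 1 is proved.

## 7. The five exceptional exponents

We make no claim of priority for the explicit integrals below; compare [4, 5, 7, 8]. They show that the list in Theorem 1 cannot be shortened.

**$n=2$.** The shift $u\to u-a/2$ turns (1.2) into
$$\ddot u=u^2+\tilde b,\qquad \tilde b=b-\tfrac14a^2+\tfrac12\ddot a .$$
Apply Lemma 2 with $m=3$ and $B$ proportional to $u$. It shows that a polynomial integral of any degree exists if and only if $\tilde b$ is constant. The choice $b=0$, $a=12/t^2$ satisfies this and violates Conte's condition.

For the other four exponents, the coefficient $f=t$ violates (1.4) and belongs to the families below.

**$n=-1/2$.** Let $\phi\neq0$ have degree at most $3$, and let $f$ solve (4.3), which here is $24\phi\ddot f+56\dot\phi\dot f+35\ddot\phi f=0$. Then
$$I=p^3\phi(t-u/p)-6\phi f\,u^{1/2}p+\left(4\phi\dot f+\tfrac{16}3\dot\phi f\right)u^{3/2}+6\int\phi f^2\,\mathrm dt$$
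is an integral. For $\phi=1$ and $f=t$ it is $p^3-6tu^{1/2}p+4u^{3/2}+2t^3$.

**$n=-5/3$ and $n=-7$.** Let $\phi\neq0$ have degree at most $4$, and put
$$I=p^4\phi(t-u/p)+u^m\left(c_2p^2+c_1up+c_0u^2\right)+4\phi f^2u^{2m}/m^2,$$
where
$$mc_2=-4\phi f,\qquad (m+1)c_1=3\dot\phi f-\dot c_2,\qquad (m+2)c_0=-\ddot\phi f-\dot c_1 .$$
The equations (4.1) reduce to
$$6\dot c_0=\dddot\phi f,\qquad (3m+2)\big((m+2)\dot\phi f+4\phi\dot f\big)=0 .$$
The first is (4.3).

For $m=-2/3$ the second holds identically, so every solution of (4.3) admits a quartic integral. For $\phi=1$, these solutions are the polynomials of degree at most $2$.

For $m=-6$, both equations hold with $f=\phi$, because then $c_2=\frac23f^2$, $c_1=-\frac13f\dot f$ and $c_0=\frac16f\ddot f-\frac1{12}\dot f^2$. Conversely, an integral of any degree $N$ gives $f=c\,\phi^{4/N}$ by Lemma 3. At a zero of $\phi$, the exponent $4r/N$ is an integer: this is clear for types (i) and (ii), and type (iii) gives $r=N/2$. Therefore *$\ddot u=f(t)u^{-7}$ has a polynomial integral if and only if $f$ is a polynomial of degree at most four.*

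**$n=-7/5$.** For $f=t$, put $U=tu^{-2/5}$ and $V=u^{3/5}$. On polynomials in $p,U,V$ we have
$$uX=U\partial_p+\left(V-\tfrac25Up\right)\partial_U+\tfrac35Vp\,\partial_V .$$
This operator annihilates
$$I=(p^2+5U)^3-25Vp^3-375UVp+\tfrac{625}2V^2 .$$

This completes the proof of Theorem 1.

## 8. Conclusion

Conte's condition was obtained from a particular quadratic ansatz. For the unforced oscillator it governs polynomial integrals of every degree, at every real exponent except exactly five. For instance, the Thomas–Fermi equation has no such integral, and the rectilinear Kepler problem has one only for the mass laws $h(t)^{-1/2}$ with $\deg h\le2$. At two of the exceptions, $n=2$ and $n=-7$, we have found all the coefficients which admit an integral.

Two questions are not settled here. For $n=-1/2,\,-7/5,\,-5/3$ we give examples but no complete list of coefficients. For $g_4\neq0$, the rational exponents excluded from Theorem 2, other than $n=2$, remain open.
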